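# Soft annealing with a provable gain: frustrated Ising models in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soft annealing replaces a spin model by a larger system whose constraints are enforced only by an energy penalty. I analyse rigorously the two softenings proposed by Sourlas. Splitting each spin into copies can reproduce the original model exactly. At equal statics, however, it shortens the relaxation time by at most the number of copies, for every sample and temperature.

Softening the plaquette constraints gives a gain that diverges with the size $L$. Consider the three-dimensional $\pm J$ model at low temperature with a small density of negative bonds. The soft system with penalty $u$ equilibrates from any configuration in $\exp O(u^3+(1+u)(\log L)^{2/3})$ sweeps, and its local correlations are those of the original model up to an error exponentially small in $u$. The original model needs $\exp(cL^2)$ sweeps. Raising $u$ gradually samples it in polynomial time. These positive results do not extend to symmetric disorder.

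---

Local Monte Carlo algorithms stall when free energy barriers separate the states they must visit. Sourlas [1] proposed to bypass the barriers by embedding the model in a larger one and relaxing the constraints of the embedding. He split each spin of the three-dimensional Edwards–Anderson model into three coupled copies. In his simulations the critical behaviour appeared unchanged, and the spins decorrelated in $7.7$, $28$ and $39$ times fewer sweeps for $L=8,12,16$. He left open how this gain scales. He also suggested, without studying it, a second softening based on bond variables.

Here I compare soft and hard systems at equal statics. The first softening then gives a bounded gain, while the second can give an exponential one.

The original, or hard, model lives on the torus $(\mathbb Z/L\mathbb Z)^3$, which has $n=3L^3$ bonds. Its Gibbs measure is

$$\pi(\sigma)\propto\exp\Big(\beta\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j\Big).$$

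The couplings are independent, equal to $-1$ with probability $p$ and to $+1$ otherwise.

Every system below evolves by the heat bath, with each variable updated at rate one, so time is counted in sweeps. The Dirichlet form and the relaxation time are

$$\mathcal E(f)=\sum_v \mathbb E\,\mathrm{Var}(f\mid\text{all variables but }v),\qquad \tau=\sup_f \frac{\mathrm{Var} f}{\mathcal E(f)}.$$

The mixing time $t_{\rm mix}$ is the time needed to come within total variation distance $1/4$ of equilibrium from the worst start. The letters $c,C$ denote positive absolute constants that may change from line to line.

I begin with the splitting of spins. Give each site a group $\xi_i$ of $m$ Ising copies, with any positive joint law. Read out a spin $s_i$ from $\xi_i$ by a deterministic or random rule, independently at different sites. Let $\nu$ be the law of $s$.

**Theorem 1.** *The relaxation times of the copies and of $\nu$ satisfy $\tau_{\rm copies}\ge(\tau_\nu-1)/m$. For every sample and every $\beta$ there are soft models with $m=6$ and $\nu=\pi$ exactly.*

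*Proof.* Given $f(s)$, put $g=\mathbb E[f\mid\xi]$. The $s_i$ are independent given $\xi$, so the Efron–Stein inequality gives

$$\mathrm{Var}f-\mathrm{Var}\,g=\mathbb E\,\mathrm{Var}(f\mid\xi)\le\sum_i\mathbb E\,\mathrm{Var}(f\mid s_{\ne i},\xi)\le\mathcal E_\nu(f).$$

Let $f_i=\mathbb E[f\mid s_{\neq i}]$. The function $h_i=\mathbb E[f_i\mid\xi]$ does not depend on $\xi_i$. Each copy at $i$ therefore contributes at most $\mathbb E(g-h_i)^2\le\mathbb E(f-f_i)^2$ to $\mathcal E_{\rm copies}(g)$. Hence $\mathcal E_{\rm copies}(g)\le m\,\mathcal E_\nu(f)$, and the optimal $f$ gives the inequality.

For the second statement take one copy $\xi_{i,e}$ for each bond $e$ at $i$, with weight

$$\prod_{e=ij}e^{\beta'J_e\xi_{i,e}\xi_{j,e}}\prod_i\cosh\Big(k\sum_e\xi_{i,e}\Big).$$

Draw $s_i$ with probability proportional to $\exp(ks_i\sum_e\xi_{i,e})$. Summing over the two copies on a bond leaves $1+J_es_is_j\tanh^2k\,\tanh\beta'$. So $\nu=\pi$ whenever $\tanh^2k\,\tanh\beta'=\tanh\beta$. ∎

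The inequality is a variant of the collapsing argument of [2], and the identity is a decoration transformation [3]. The theorem covers the three-copy model of [1], read out by majority vote. There $\nu\neq\pi$, so the measured factors compare two different Gibbs measures. An unbounded gain in relaxation time cannot come from the extra spins themselves.

The second softening escapes Theorem 1, because its variables do not determine the spins locally. Replace $\sigma_i\sigma_j$ by a free variable $X_{ij}=\pm1$ and set

$$\mu_u(X)\propto\exp\Big(\beta\sum_eJ_eX_e+u\sum_{\text{plaquettes }P}\ \prod_{e\in P}X_e\Big).$$

This is the model $H'$ of [1], up to sign convention and with a factor $\beta$ absorbed in $u$. Let $\mu_H$ be the law of $(\sigma_i\sigma_j)$ under $\pi$. Put

$$K=\lceil15\log L\rceil,\qquad \varepsilon=ne^{-K}\le3L^{-12}.$$

**Theorem 2.** *There are absolute constants $p_0>0$ and $\beta_0$ with the following property. Let $p\le p_0$, $\beta\ge\beta_0$, and let $L$ be large enough in terms of $\beta$.*

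*(a) If $|\varphi|\le1$ depends only on the bonds of a set $A$, then for every $u\ge0$ the average over samples satisfies*

$$\overline{|\mu_u(\varphi)-\mu_H(\varphi)|}\le C|A|e^{-u/(5\beta)}+C\varepsilon.$$

*Moreover, outside a set of samples of probability at most $\varepsilon$:*

*(b) $\|\mu_u-\mu_H\|_{TV}\le2\varepsilon$ for all $u\ge C\beta\log L$.*

*(c) For all $0\le u\le\sqrt L$ the soft model has*

$$\tau,\ t_{\rm mix}\le\exp\Big(C\big[\beta+u^3+(1+u)(\log L)^{2/3}\big]\Big).$$

*(d) The hard model has $\tau\ge e^{c\beta L^2}$. Its bond variables $\sigma_i\sigma_j$, which ignore the global spin flip, need at least $cL$ sweeps to mix.*

*(e) Start from the product measure $\mu_0$ and raise $u$ in steps of $1/n$ to the value in (b). With $L^{C\beta}$ sweeps per step, the result is within distance $1/L$ of $\mu_H$.*

Two choices of $u$ show the size of the gain.

- For $u=(\log L)^{1/4}$, local correlations are asymptotically exact and $t_{\rm mix}=L^{o(1)}$. The gain is $e^{c\beta L^2}$, and it is still at least $L^{1-o(1)}$ if the hard model is given global flips for free.
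- For $u=C\beta\log L$, the two Gibbs measures agree as a whole and $t_{\rm mix}\le e^{C(\beta\log L)^3}$.

The theorem includes the Nishimori line at small $p$. It also holds for every gauge transform $J_{ij}\to\eta_i\eta_jJ_{ij}$ of the sample, and the algorithm does not need to know $\eta$.

For $J\equiv1$, $\mu_u$ is the $\mathbb Z_2$ gauge–Higgs model [4], which mixes exponentially slowly in part of its deconfined phase [5]. The closest earlier result is due to Yin and Khemani [6]. They prove a size-independent gap for this uniform model at fixed couplings in the low-temperature Higgs regime, which implies $t_{\rm mix}=O(L^3)$. Theorem 2 goes further in three respects:

1. It allows quenched frustration, for which the Peierls condition used there fails.
2. It gives $L^{o(1)}$ sweeps from every start.
3. It is explicit in $u$, which may therefore grow with $L$ until the hard model is recovered.

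Among other low-temperature methods, those of [7,8,9] are for ferromagnets, and contour algorithms [10] assume a Peierls condition for all contours.

The proof uses the exchange of clusters between two replicas [11,12]. Poincaré inequalities were derived from disagreement percolation in [13]. Galanis and Štefankovič [14] combine cluster exchange with canonical paths, as in the first two steps of Lemma 3 below. They discard large clusters and obtain a weak Poincaré inequality, which suffices for annealing [15]. I follow that scheme in (e). An arbitrary start requires control of clusters of every size, and this is the new step, Lemmas 1 and 2.

I first set up the notation. Identify $X$ with $S=\{e:X_e=-1\}$. Let $\partial S$ be the set of *defects*, the plaquettes containing an odd number of bonds of $S$. With $J(S)=\sum_{e\in S}J_e$, the weight of $S$ is

$$W(S)=e^{-2\beta J(S)-2u|\partial S|}.$$

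Two bonds are neighbours if they share a plaquette, and $W$ factorizes over the connected components of $S$. Each bond has 12 neighbours, so it lies in at most $(12e)^k\le33^k$ connected sets of $k$ bonds. A connected set is *small* if it has at most $K$ bonds, and *large* otherwise.

Let $b(U)$ be the number of negative bonds in $U$. Call a sample *sparse* if $b(U)\le|U|/24$ for every large connected $U$. For a given set of $k$ bonds this inequality fails with probability at most $(2p^{1/24})^k$. I require

$$66\,p_0^{1/24}\le\frac1{2e},\qquad 99\,e^{-\beta_0/2}\le\frac1{2e},$$

and will increase $\beta_0$ once more below. A union bound shows that the sample is sparse with probability at least $1-\varepsilon$. Except in the proof of (a), I assume that it is.

For a set $F$ of bonds, let $\mu^F$ be the law proportional to $W$ on those subsets of $F$ whose components are all small. I call $\mu_u$ and the $\mu^F$ *ensembles*. For $\mu_u$, $F$ denotes the set of all bonds. The support of an ensemble is closed under deleting bonds.

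Draw independent replicas $S,S'$ from two ensembles, and call the components of $S\cup S'$ *clusters*. Deleting a cluster from both replicas shows that, for $R\cup R'=U$,

$$\mathbb P(U\text{ is a cluster},\ S\cap U=R,\ S'\cap U=R')\le W(R)W(R')\le e^{-2\beta(|U|-3b(U))}.\tag{1}$$

The last step holds because a positive bond contributes at least $1$ to $J(R)+J(R')$, and a negative one at least $-2$. There are $3^{|U|}$ pairs $(R,R')$, so

$$\mathbb E[\text{number of large clusters}]\le n\sum_{k>K}(99e^{-\beta})^k\le\varepsilon.\tag{2}$$

Taking $S'=\emptyset$ gives the same bounds for one replica. They also hold for the defect-free measure $\mu_\infty$, since only whole components were deleted.

I now compare the static properties.

*Proof of (b).* For every $u\le\infty$, $\mu_H$ is $\mu_u$ conditioned on $X$ being of the form $\sigma_i\sigma_j$. A small component $\gamma$ without defects lifts to $\mathbb Z^3$, where it is the boundary of a finite set of sites $\mathrm{int}\,\gamma$ inside its bounding box. So $X$ has the required form unless some component is large or carries a defect. By (1) and (2),

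$$\|\mu_u-\mu_H\|_{TV}\le\varepsilon+n\,e^{-2u}\sum_{k\le K}(33e^{2\beta})^k .$$

This is at most $2\varepsilon$ for $u\ge C\beta\log L$. ∎

*Proof of (a).* By (b), replacing $\mu_H$ by $\mu_\infty$ costs $C\varepsilon$. Take $S\sim\mu_u$ and $S'\sim\mu_\infty$. On the event that no cluster meeting $A$ carries a defect of $S$, exchanging the replicas on those clusters preserves both the event and the product weight. Hence $|\mu_u(\varphi)-\mu_\infty(\varphi)|$ is at most twice the probability of the complementary event.

Put $k_0=\lfloor u/(5\beta)\rfloor$. By (1), the sample average of that probability is at most

$$|A|\,e^{-2u}\sum_{1\le k\le k_0}(99e^{4\beta})^k+|A|\sum_{k>k_0}\big[(66p^{1/24})^k+(99e^{-\beta})^k\big]\le C|A|e^{-u/(5\beta)}.\qquad∎$$

I turn to the dynamics. A soft domain wall can be cut open, and a hole of radius $r$ costs about $ur$ while gaining about $\beta r^2$. The task is to do the same for arbitrarily tangled walls that pass through negative bonds.

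For $T\subset U$, let $\mathrm{cut}(T)$ be the number of plaquettes meeting both $T$ and $U\setminus T$.

**Lemma 1.** *Let $U$ be connected and let $\ell\le L/2$ be a positive integer. There are a cyclic order on $U$ and charges $q(e)\ge0$, of total $q(U)\le108|U|/\ell$, such that every interval $T$ of the order*

- *has $\mathrm{cut}(T)\le q(T)+C\ell^2$, and*
- *lies in a connected set of at most $|T|+C\ell\,q(T)+C\ell^3$ bonds.*

*Proof.* Divide the torus into rectangular cells with sides between $\ell$ and $2\ell$. Assign the bond $(x,x+\hat e_a)$ to the cell of $x$. Let $q_0(e)$ count the neighbours of $e$ in $U$ that belong to other cells. A random translation of the cells separates two neighbours with probability at most $3/\ell$. So some translation has $q_0(U)\le36|U|/\ell$.

The occupied cells form a connected graph. If there are several, their number is at most $q_0(U)$. Walk around a spanning tree of this graph, which takes at most $2q_0(U)$ steps. List the cells in order of first visit, and the bonds of each cell lexicographically. Define $q$ by adding to $q_0$, at the first bond of each cell, the number of steps taken since the cyclically preceding listed cell. Then $q(U)\le3q_0(U)$.

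Each cut plaquette contains its own pair of neighbours $e\in T$, $e'\in U\setminus T$. At most $q(T)$ such pairs straddle two cells. The others lie within one lattice layer of an end of $T$, in the cell of that end, so they number at most $C\ell^2$.

The cells meeting $T$ lie on a stretch of the walk with at most $q(T)$ steps. Follow this stretch by a chain of at most $C\ell(q(T)+1)$ neighbouring bonds. Since $U$ is connected, $T$ has at most $\mathrm{cut}(T)+1$ components. Each can be joined to the chain by $C\ell$ more bonds. ∎

From now on let $\ell=\lceil1+u\rceil$ with $u\le\sqrt L$. For the ensemble of $S$, write

$$\nabla_ef(S)=f(S\triangle\{e\})-f(S),\qquad \mathcal D(f)=\sum_{e\in F}\mathbb E(\nabla_ef)^2 .$$

Under $\mu_u$ the local field on a bond is at most $\beta+4u$ in modulus, so

$$\mathcal D(f)\le4e^{2\beta+8u}\,\mathcal E(f).\tag{3}$$

**Lemma 2.** *For independent replicas from any two ensembles,*

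$$\mathbb E\sum_{\text{large clusters }U}|U|\,\big(f(S)-f(S\setminus U)\big)^2\le e^{C\ell^3}\mathcal D(f).$$

*Proof.* Fix the order of Lemma 1 for each large connected $U$, and give its bonds the cost

$$a(e)=\ell\,q(e)/108+24\cdot\mathbf 1_{\{J_e=-1\}}.$$

By sparseness $a(U)\le2|U|$. Call a starting point *good* if every interval $T$ beginning there has $a(T)\le4|T|$.

At least half of the points are good. To see this, unroll the cycle $M$ times. Cover the other points greedily, from left to right, by disjoint intervals with $a(T)>4|T|$. These intervals lie in $M+1$ periods, so their total length is at most $(M+1)|U|/2$. Now let $M\to\infty$.

From a good start, let $T_t$ consist of the first $t$ bonds and let $e_t$ be the last of them. Then

$$q(T_t)\le432\,t/\ell,\qquad b(T_t)\le t/6.$$

By Lemma 1, $u\,\mathrm{cut}(T_t)\le C(t+\ell^3)$, and $T_t$ lies in a connected set of at most $C(t+\ell^3)$ bonds. Given $t$ and $e_t$, there are therefore at most $e^{C(t+\ell^3)}$ possibilities for $T_t$.

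Put $Y=S\setminus T_t$ and $Y'=S'\setminus T_t$. Deleting $T_t$ creates defects only on cut plaquettes. As in (1),

$$\frac{W(S)W(S')}{W(Y)W(Y')}\le e^{-2\beta(t-3b(T_t))+4u\,\mathrm{cut}(T_t)}\le e^{-\beta t+C(t+\ell^3)}.\tag{4}$$

Delete the bonds of $U$ one at a time, apply Cauchy–Schwarz with weights $2^{-t}$, and average over the good starts. This gives

$$|U|\big(f(S)-f(S\setminus U)\big)^2\le2\sum_{\text{good starts}}\ \sum_{t:\,e_t\in S}2^t\big(\nabla_{e_t}f(S\setminus T_t)\big)^2 .$$

The data $Y,Y',e_t,T_t,S\cap T_t,S'\cap T_t$ determine $S$ and $S'$, then $U$, and then the start. There are $3^t$ choices for the last two sets, and the probabilities of $Y'$ sum to at most one. By (4), the left side of the lemma is at most

$$2\,\mathcal D(f)\sum_{t\ge1}6^t\,e^{-\beta t+C(t+\ell^3)}.$$

The constant $C$ here depends on neither $\beta$ nor $u$. The series is therefore at most $e^{C\ell^3}$ once $\beta_0$ is large enough. ∎

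**Lemma 3.** *Every ensemble satisfies $\mathrm{Var}f\le\Lambda\,\mathcal D(f)$, where $\Lambda=Ke^{CuK^{2/3}}+e^{C\ell^3}$.*

*Proof.* Draw both replicas from the ensemble. Exchanging them on a cluster $U$ preserves their joint law and the clusters. Let $S^U$ be the first replica after this exchange.

Exchange the clusters independently according to fair signs $\omega_U$, and let $g(\omega)$ be the resulting value of $f$ on the first replica. Its value on the second is $g(-\omega)$. The Fourier expansion on the hypercube gives

$$\mathbb E_\omega\big(g(\omega)-g(-\omega)\big)^2=4\sum_{|I|\text{ odd}}\hat g(I)^2\le4\sum_I|I|\,\hat g(I)^2 .$$

The right side is the sum over $U$ of the mean square changes of $g$ under reversal of $\omega_U$. Averaging over the replicas,

$$2\,\mathrm{Var}f\le\mathbb E\sum_U\big(f(S)-f(S^U)\big)^2.\tag{5}$$

For a small $U$, use Lemma 1 at scale $\lceil K^{1/3}\rceil$, so that every cut is at most $CK^{2/3}$. From a fixed starting point, exchange the bonds one at a time, passing through pairs $(Y_t,Y_t')$. These stay in the support of the ensemble. The sum $J(Y_t)+J(Y_t')$ is constant. The total number of defects changes only on cut plaquettes, by at most two on each. Hence

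$$W(S)W(S')\le e^{CuK^{2/3}}\,W(Y_t)W(Y'_t).$$

Since $Y_t\cup Y_t'=S\cup S'$, the triple $(Y_t,Y'_t,e_t)$ determines $U,t,S,S'$. By Cauchy–Schwarz, small clusters contribute at most $Ke^{CuK^{2/3}}\mathcal D(f)$ to (5).

For any $U$ we have $S^U\setminus U=S\setminus U$. The exchange symmetry then gives

$$\mathbb E\,\mathbf 1_{\{U\text{ cluster}\}}\big(f(S)-f(S^U)\big)^2\le4\,\mathbb E\,\mathbf 1_{\{U\text{ cluster}\}}\big(f(S)-f(S\setminus U)\big)^2.\tag{6}$$

So Lemma 2 bounds the contribution of the large clusters. ∎

With (3), this proves the bound on $\tau$ in (c). For $t_{\rm mix}$ I prove a logarithmic Sobolev inequality. Write $\mathrm{Ent}\,h=\mathbb E\,h\log(h/\mathbb Eh)$. I use the following standard facts (see [16]).

- Entropy is subadditive over the factors of a product measure.
- Rothaus's inequality states that $\mathrm{Ent}f^2\le\mathrm{Ent}(f-\mathbb Ef)^2+2\,\mathrm{Var}f$. It implies $\mathrm{Ent}f^2\le(2+\log(1/\mu_{\min}))\,\mathrm{Var}f$.
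- If $\mathrm{Ent}f^2\le\alpha\,\mathcal E(f)$ for all $f$, then $t_{\rm mix}\le C\alpha\,(1+\log\log(1/\mu_{\min}))$.

*Proof of the mixing bound in (c).* Let $B=C(\beta+u)$, and let $\Gamma$ be the union of the large components of $S\sim\mu_u$. Given $\Gamma=G$, the rest of $S$ has law $\mu^F$, where $F$ excludes $G$ and its neighbours.

At most $13|G|$ bonds are excluded. Deleting them from a configuration is at most $2^{13|G|}$-to-one, and each bond changes $W$ by a factor at most $e^{2\beta+8u}$. Since $\mu_u(\Gamma=\emptyset)\ge1/2$, it follows that $\mu_u(\Gamma=G)\ge\frac12e^{-B|G|}$. We also have $\mathbb E[f^2\mid\Gamma=G]\le\mathbb Ef^2/\mu_u(\Gamma=G)$. The chain rule for entropy now gives

$$\mathrm{Ent}f^2\le\mathbb E\,\mathrm{Ent}(f^2\mid\Gamma)+\mathbb E\big[(1+B|\Gamma|)f^2\big].\tag{7}$$

For each large component $\gamma$, write $f(S)^2\le2f(S\setminus\gamma)^2+2(f(S)-f(S\setminus\gamma))^2$. Sparseness gives $\sum_{\gamma\text{ large}}|\gamma|W(\gamma)\le1$. Lemma 2 with $S'=\emptyset$ then yields

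$$\mathbb E\big[|\Gamma|f^2\big]\le2\,\mathbb Ef^2+2e^{C\ell^3}\mathcal D(f).\tag{8}$$

It remains to treat $\mu^F$, which I do by a quasi-factorization of entropy in the spirit of [17]. Choose an even number of parallel lattice planes, with spacings between $10K$ and $20K$. Let $\Phi_1$ be the union of the components touching the odd planes, and $\Phi_2$ the union of those touching the even planes. Let $P$ be their joint law, with marginals $P_1,P_2$.

Take two replicas and condition on $\Phi_1,\Phi_2,\Phi_1',\Phi_2'$. The remainders are drawn from ensembles. A cluster can touch two planes only if the remainders contain a large cluster, which by (2) has probability at most $\varepsilon$. When no cluster does, exchange those touching the even planes. This shows that

$$(1-\varepsilon)\,P(x,y)P(x',y')\le P(x,y')P(x',y).$$

Summing over $x',y'$ gives $(1-\varepsilon)P\le P_1\otimes P_2$.

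Relative entropy with respect to a product measure is superadditive. So for $h\ge0$,

$$\mathrm{Ent}\,\mathbb E[h\mid\Phi_1]+\mathrm{Ent}\,\mathbb E[h\mid\Phi_2]\le\mathrm{Ent}\,h+2\varepsilon\,\mathbb Eh .$$

By the chain rule, this is the same as

$$\mathrm{Ent}\,h\le\mathbb E\,\mathrm{Ent}(h\mid\Phi_1)+\mathbb E\,\mathrm{Ent}(h\mid\Phi_2)+2\varepsilon\,\mathbb Eh.\tag{9}$$

Conditioning on $\Phi_1$ or $\Phi_2$ leaves an ensemble $\mu^{F'}$ in which no bond touches the corresponding planes. Apply (9) in the three directions in turn. This produces eight conditional entropies and an error $14\varepsilon\,\mathbb Eh$.

Each of the eight conditional measures is a product of ensembles in boxes of side at most $40K$. In one box $\log(1/\mu_{\min})\le CBK^3$, so Lemma 3 gives $\mathrm{Ent}f^2\le CBK^3\Lambda\,\mathcal D(f)$ there. Sum over the boxes, average over the conditioning, and use (7) and (8). The result, for $\mu_u$, is

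$$\mathrm{Ent}f^2\le CBK^3\Lambda\,\mathcal D(f)+CB\,\mathbb Ef^2 .$$

Apply this to $f-\mathbb Ef$. Rothaus's inequality and Lemma 3 remove the last term, leaving $\mathrm{Ent}f^2\le CBK^3\Lambda\,\mathcal D(f)$. Together with (3) and $\log(1/\mu_{\min})\le Bn$, this proves (c). ∎

The lower bounds for the hard model adapt the classical bottleneck argument [18].

*Proof of (d).* Let $\hat\sigma$ be obtained from $\sigma$ by reversing $\mathrm{int}\,\gamma$ for every small component $\gamma$ of its domain walls. Then $\hat\sigma_x$ depends only on the spins within distance $CK$ of $x$, and the domain walls of $\hat\sigma$ are $\Gamma$.

Deleting all the large components leaves a valid spin configuration. Hence $\pi(\Gamma=G)\le W(G)\le e^{-\beta|G|}$, and

$$\mathbb E\,e^{\beta|\Gamma|/2}\le\prod_{\gamma\text{ large}}\big(1+e^{-\beta|\gamma|/2}\big)\le e^{\varepsilon}.$$

In particular $\Gamma=\emptyset$ with probability $1-o(1)$.

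Let $\hat m$ be the magnetization per site of $\hat\sigma$. If $|\hat m|\le1/2$, the isoperimetric inequality gives $|\Gamma|\ge cL^2$. One spin flip changes $\hat m$ by $o(1)$. So the odd function $f=\mathrm{sign}\,\hat m$ has variance $1-o(1)$, while $\mathcal E(f)\le CL^3e^{-c\beta L^2}$. This proves the bound on $\tau$.

Next run a stationary trajectory $\sigma(t)$, and a second trajectory $\sigma'(t)$ started from $\sigma(0)$ with half of the torus reversed. Use the same clocks for both. Use the same random numbers in the unreversed half and mirrored ones in the reversed half.

Take $x$ and $y$ in the middle of the two halves. A discrepancy can reach the $CK$-neighbourhood of either only along a path of at least $L/8$ successive updates. By time $t$ this has probability at most $CK^3\sum_{r\ge L/8}(6t)^r/r!$, which is $o(1)$ for $t\le cL$. At such times $\hat\sigma'_x\hat\sigma'_y=-1$ with probability $1-o(1)$. This product is a function of the bond variables, and in equilibrium it equals $+1$ with probability $1-o(1)$. ∎

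For the annealing schedule I need a different way to delete a small set, in which the number of defects hardly increases.

**Lemma 4.** *A subset $R$ of a small connected set can be reduced to $\emptyset$ by at most $CK^2$ single-bond flips, through sets $R_t$ with $|R_t|\le11K$ and $|\partial R_t|\le|\partial R|+12$.*

*Proof.* On the dual lattice $R$ is a set of faces, and $\partial R$ is its boundary modulo 2. Let $z=h$ be the top of its bounding box. Let $\rho$ be the chain map induced by $z\mapsto\min(z,h-1)$. It increases neither $|R|$ nor $|\partial R|$. Let $Q$ send a cell in the plane $z=h$ to the prism below it, and every other cell to zero. Modulo 2,

$$R+\rho R=Q\,\partial R+\partial\,QR.$$

First flip the faces of $Q\,\partial R$, each of which lowers one edge of $\partial R$. Split $\partial R$ into edge-disjoint closed trails, and lower the edges in order along one trail at a time. The boundary never lengthens by more than 2.

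Then flip the faces of the cubes of $QR$, one cube at a time. The boundary changes only while a cube is incomplete, and then by at most 12 edges.

This round takes at most $10K$ flips and ends at $\rho R$. After $CK$ rounds the set lies in a plane. Repeating in a second direction compresses it into a line, which contains no face. ∎

*Proof of (e).* Use (5) and (6) for all clusters. By (2), the large ones contribute at most $16\varepsilon\|f\|_\infty^2$.

For a small cluster put $R=S\cap U$ and $S_0=S\setminus U$. Along the path of Lemma 4,

$$W(S)\le e^{C\beta K+Cu}\,W(S_0\triangle R_t).$$

There are at most $n\,66^{K+1}$ pairs $(U,R)$. For fixed $R$ and $t$, the map $S_0\mapsto S_0\triangle R_t$ is injective. Cauchy–Schwarz and (3) therefore give

$$\mathrm{Var}f\le\theta\,\mathcal E(f)+8\varepsilon\|f\|_\infty^2,\qquad\theta=L^{C\beta}e^{Cu}.\tag{10}$$

Along the schedule $u=O(\beta\log L)$, so $\theta\le L^{C\beta}$ after enlarging $C$.

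Consecutive measures have density $h=\mu_u/\mu_{u+1/n}\le e^2$. Let $h_t$ be its evolution under the dynamics at $u+1/n$. Then $\|h_t\|_\infty\le e^2$ and $\frac d{dt}\mathrm{Var}\,h_t=-2\mathcal E(h_t)$. By (10),

$$\mathrm{Var}\,h_t\le e^4\big(e^{-2t/\theta}+8\varepsilon\big).$$

After $\theta\log(1/\varepsilon)$ sweeps, the error of the step in total variation is at most $C\sqrt\varepsilon$. The errors of the $O(\beta L^3\log L)$ steps add. Together with (b), they total less than $1/L$ for large $L$. ∎

I conclude that soft annealing can keep the equilibrium of a frustrated three-dimensional model while shortening its relaxation time by a factor exponential in $L^2$. What produces this gain is the freedom to open domain walls. Duplicating spins cannot produce it.

Theorem 2 concerns the ordered phase. The constants $p_0$ and $1/\beta_0$ given by the proof are very small, and I have not shown that the exponents $3$ and $2/3$ are optimal. At the symmetric point $p=1/2$ simulated in [1], only Theorem 1 applies. Whether the plaquette softening gives a diverging gain there remains open.
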